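\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\Box$\end{trivlist}}
\newcommand{\Ad}{\mathcal{A}d}
\newcommand{\ups}{\boldsymbol{\upsilon}}
\newcommand{\ddt}{\left.\frac{\mathrm{d}}{\mathrm{d}\tau}\right|_{\tau=0}}

\title{On the Adjoint Form of Noether's Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gon\c calves and Mansfield showed that the Noether currents of an invariant Lagrangian factor into the inverse Adjoint matrix of a moving frame and vectors of invariants. We give a short, self-contained proof of their theorem, for any number of variables and any order. The invariant first variation formula follows from the uniqueness of integration by parts in a fixed order. The factorisation then follows from the chain rule for one scalar function on the group. No syzygies, recurrence formulae or Jacobian identities are needed. The proof also shows that the vectors of invariants can be obtained by evaluating the classical currents at the normalised jet.
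\end{abstract}

\section{Introduction}
Noether's Theorem \cite{Noether} assigns a conserved current to each one-parameter symmetry group of a Lagrangian. For a Lie group that fixes the independent variables, Gon\c calves and Mansfield \cite[Theorem 3.1]{GM} proved that the resulting laws take the form
$$\sum_i D_i\left(\Ad(\rho)^{-1}\ups_i(I)\right)=0,$$
where $\rho$ is a moving frame and the $\ups_i(I)$ are explicit vectors of invariants. The case of one independent variable is in Mansfield's book \cite{Mansfield}. The result has since been extended to actions on the independent variables \cite{GMgeneral}, to difference and differential-difference Lagrangians \cite{MRHP,WH}, and to Herglotz problems \cite{GTF}.

The known argument has two stages. First, the variation of the Lagrangian is written in terms of invariants. This takes a generating set of invariants, their syzygies, two rounds of integration by parts and the recurrence formulae of \cite{FO}; Kogan and Olver \cite{KO} use an invariant variational complex instead. Second, the variation is specialised to the group, and the infinitesimals are carried to the frame by the identity
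\begin{equation}\label{old}
\Ad(g)\,\Omega(z)=\Omega(\widetilde z)\left(\frac{\partial\widetilde z}{\partial z}\right)^{-T}
\end{equation}
of \cite[Theorem 3.3.10]{Mansfield}. The most economical version we know is that of White and Hydon \cite{WH}. It starts from (\ref{old}) for the unprolonged action, but it still uses the syzygies, and it needs a further step to move the Adjoint matrix outside the invariant operators.

In this paper both stages are shortened. For the first, we observe that ordinary integration by parts, done in a fixed order, has a unique result. That result is therefore already invariant, and no invariant calculus is needed. For the second, we observe that $\ups_i$ is the gradient at the identity of a function on the group, and that Noether's current is the gradient of the same function composed with conjugation by the frame.

The theorem is that of \cite{GM}, and the ideas behind the two observations have precedents. Conjugation is the standard reason for (\ref{old}) and for the equivariance of momentum maps \cite{AM,GIMM}. Selecting a boundary term by extra structure on the independent variables is familiar from higher order Poincar\'e--Cartan forms \cite{Kolar}, where the structure is a connection. Invariance of the Euler--Lagrange equations is deduced from the covariance of their construction in \cite{KSS}. Our contribution is the short route to the theorem, and no result of these works is assumed.

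Section \ref{sec:prelim} fixes the definitions and derives the invariant first variation. Section \ref{sec:main} proves the theorem. The projective action of $SL(2)$, taken from \cite{GM}, serves as a running example.

\subsection{Motivating Example}
The Lagrangian $\frac12(u_{ss}^2+v_{ss}^2)$ for plane curves $(u(s),v(s))$ is invariant under $SE(2)$. The two translations and the rotation give the first integrals
$$\mathbf N=\left(-u_{sss},\ -v_{sss},\ u_sv_{ss}-v_su_{ss}-uv_{sss}+vu_{sss}\right)^T.$$
At a point of the curve, choose new axes with their origin at that point and the first axis along the tangent, which has angle $\theta$. Write $I^u_s,I^v_{ss},\dots$ for the derivatives of the curve in these axes. Then
$$\mathbf N=\begin{pmatrix}\cos\theta&-\sin\theta&0\\ \sin\theta&\cos\theta&0\\ u\sin\theta-v\cos\theta&u\cos\theta+v\sin\theta&1\end{pmatrix}
\begin{pmatrix}-I^u_{sss}\\ -I^v_{sss}\\ I^u_sI^v_{ss}\end{pmatrix}.$$
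The vector on the right is $\mathbf N$ itself, computed in the new axes. The rows of the matrix describe the old translations and rotation as seen from the new axes. We shall see that the general theorem is the same change of axes.

\section{Moving Frames, the Adjoint Representation and the First Variation}\label{sec:prelim}
Let $\mathbf x=(x_1,\dots,x_p)$ and $\mathbf u=(u^1,\dots,u^q)$ be the independent and dependent variables. We write $z=(\mathbf x,u^\alpha_J)$ for a jet of sufficiently high order, where $J$ is a multi-index, possibly zero, and $D_i$ for the total derivatives. The multi-index $Ji$ is $J$ with one more $x_i$-derivative.

An $r$-dimensional Lie group $G$ acts smoothly on $(\mathbf x,\mathbf u)$, fixing $\mathbf x$, and hence acts on jets. Products in $G$ are read as compositions of transformations, so that $g\cdot(h\cdot z)=gh\cdot z$; this covers right actions as well. If the action or the frame is local, identities are understood where their terms are defined. Lagrange multipliers count as dependent variables fixed by $G$.

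\subsection{Moving Frames}
A \emph{right moving frame} \cite{FO} is a smooth map $z\mapsto\rho(z)\in G$ with $\rho(g\cdot z)=\rho(z)g^{-1}$. The \emph{normalised jet}
$$I=\rho(z)\cdot z$$
is then invariant, and so is every function of $I$.

A \emph{variation} is a family $\mathbf u(\mathbf x,\tau)$, where the parameter $\tau$ is fixed by $G$. Let $z(\tau)$ be its jet at $\mathbf x$, with $z(0)=z$. All $\tau$-derivatives are taken at $\tau=0$. As in \cite{GM}, the invariant $I^\alpha_{\tau J}$ is obtained by transforming $u^\alpha_{\tau J}$ by a constant $g$ and afterwards setting $g=\rho(z)$. In other words,
\begin{equation}\label{Itau}
I^\alpha_{\tau J}=\ddt\big(\rho\cdot z(\tau)\big)^\alpha_J,\qquad \rho=\rho(z)\ \text{held fixed}.
\end{equation}

\begin{example}\label{ex}
Let $SL(2)$ act on $u(x,t)$ by $\widetilde u=(au+b)/(cu+d)$, with $ad-bc=1$. On $u_x>0$ there is a local frame
$$a=u_x^{-1/2},\qquad b=-u\,u_x^{-1/2},\qquad c=\tfrac12u_{xx}u_x^{-3/2}.$$
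At the normalised jet, $(u,u_x,u_{xx},u_{xxx},u_t)$ takes the value $(0,1,0,\sigma,\kappa)$, where
$$\sigma=\frac{u_{xxx}}{u_x}-\frac32\frac{u_{xx}^2}{u_x^2},\qquad \kappa=\frac{u_t}{u_x}.$$
\end{example}

\subsection{The Adjoint Representation}
Take coordinates $(a_1,\dots,a_r)$ on $G$ centred at the identity $e$. Let $\gamma_j(\tau)$ be the $j$th coordinate path through $e$, and $\mathbf v_j$ the vector field it generates. The \emph{matrices of infinitesimals} have entries
\begin{equation}\label{Omega}
\Omega^\alpha(z)_{jJ}=\left.\frac{\partial}{\partial a_j}\right|_{g=e}(g\cdot z)^\alpha_J,
\end{equation}
and we write $\phi^\alpha_j$ for the entry with $J=0$.

The \emph{Adjoint matrix} $\Ad(g)$ has as its $j$th row the coordinate velocity of $g^{-1}\gamma_j(\tau)g$ at $\tau=0$. Letting this path act on $z$ gives $Tg^{-1}\mathbf v_j(g\cdot z)=\sum_k\Ad(g)_{jk}\mathbf v_k(z)$, so the convention agrees with \cite{GM}. Conjugations by $g$ and by $g^{-1}$ are mutually inverse, so
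\begin{equation}\label{Adinv}
\text{row $j$ of $\Ad(g)^{-1}$ is the velocity of $g\,\gamma_j(\tau)\,g^{-1}$ at $\tau=0$.}
\end{equation}

\noindent\textbf{Example \ref{ex} (cont.)} \emph{In the coordinates $(a-1,b,c)$, and keeping the columns for $u$, $u_x$ and $u_{xx}$, we have
$$\Omega(I)=\begin{pmatrix}0&2&0\\1&0&0\\0&0&-2\end{pmatrix},\qquad
\Ad(g)^{-1}=\begin{pmatrix}ad+bc&-2ab&2cd\\-ac&a^2&-c^2\\bd&-b^2&d^2\end{pmatrix}.$$}

\subsection{The Invariant First Variation}
Let $L(z)$ be a smooth Lagrangian with $L(g\cdot z)=L(z)$, for instance any function of generating invariants and their derivatives. Let $E^\alpha(L)$ be its usual Euler--Lagrange expressions. An \emph{invariant first variation formula} is an identity
\begin{equation}\label{IFV}
D_\tau L=\sum_\alpha\mathsf E^\alpha(L)\,I^\alpha_\tau+\sum_iD_iP_i,\qquad P_i=\sum_{\alpha,J}C^\alpha_{i,J}\,I^\alpha_{\tau J},
\end{equation}
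valid for all variations, in which the sums are finite and the $\mathsf E^\alpha(L)$ and $C^\alpha_{i,J}$ are invariant functions of $z$. Integrating against compactly supported variations shows that any such identity satisfies
\begin{equation}\label{source}
\sum_\alpha\mathsf E^\alpha(L)\,I^\alpha_\tau=\sum_\alpha E^\alpha(L)\,u^\alpha_\tau.
\end{equation}

In \cite{GM} a formula (\ref{IFV}) is computed from syzygies. We show that the classical calculation already provides one. Say that a finite sum $\sum f^\alpha_J(z)\,u^\alpha_{\tau J}$ has \emph{level $i$} if each $J$ in it involves only $x_1,\dots,x_i$. The coefficients $f^\alpha_J$ are unrestricted. Integrate $D_\tau L$ by parts in $x_p$ until the remainder has level $p-1$, then in $x_{p-1}$, and so on. The result is
\begin{equation}\label{ordered}
D_\tau L=P_0+D_1P_1+\dots+D_pP_p,\qquad P_i\text{ of level }i,
\end{equation}
where $P_0=\sum_\alpha E^\alpha(L)u^\alpha_\tau$ and, for $i\ge1$, $P_i=\sum_{\alpha,J}\pi^\alpha_{i,J}(z)\,u^\alpha_{\tau J}$, say.

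\begin{theorem}\label{first}
Formula (\ref{IFV}) holds with the $P_i$ of (\ref{ordered}), with $C^\alpha_{i,J}=\pi^\alpha_{i,J}(I)$, and with $\mathsf E^\alpha(L)$ equal to $E^\alpha(L)$ evaluated at $I$.
\end{theorem}

\begin{proof}
The decomposition (\ref{ordered}) is unique. Indeed, suppose $Q_0+D_1Q_1+\dots+D_iQ_i=0$, where each $Q_k$ has level $k$, $i\ge1$ and $Q_i\neq0$. Take a nonzero term $f\,u^\alpha_{\tau J}$ of $Q_i$ with the most $x_i$-derivatives. Then $u^\alpha_{\tau Ji}$ has coefficient $f$ in $D_iQ_i$, and it is absent from the other summands, which have level $i-1$. This is a contradiction.

Now replace $\mathbf u$ by $g\cdot\mathbf u$ in (\ref{ordered}), with $g$ constant. This fixes $D_\tau L$ and commutes with each $D_i$. It preserves levels, since by the chain rule the transform of $u^\alpha_{\tau J}$ is linear in the $u^\beta_{\tau K}$ with $K\le J$ componentwise. By uniqueness, each of $P_0,\dots,P_p$ is unchanged. As this holds for every $g$, at a given $z$ we may take $g=\rho(z)$, which replaces $z$ by $I$ and $u^\alpha_{\tau J}$ by $I^\alpha_{\tau J}$.
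\end{proof}

\section{Structure of the Conservation Laws}\label{sec:main}
We now prove the theorem of Gon\c calves and Mansfield. It applies to every formula (\ref{IFV}), and so to the one computed in \cite{GM} as well as to that of Theorem \ref{first}.

\begin{theorem}\label{main}
Let $L$ be invariant under an action of $G$ that fixes the independent variables, and let $\rho$ be a right moving frame. Given any invariant first variation formula (\ref{IFV}), form the column vectors $\mathcal C^\alpha_i=(C^\alpha_{i,J})_J$ and the vectors of invariants
$$\ups_i(I)=\sum_\alpha\Omega^\alpha(I)\,\mathcal C^\alpha_i,\qquad i=1,\dots,p.$$
Then the $j$th entries of the vectors $\Ad(\rho)^{-1}\ups_i(I)$ form the Noether current of $\mathbf v_j$, and
\begin{equation}\label{offshell}
\sum_iD_i\left(\Ad(\rho)^{-1}\ups_i(I)\right)_j=-\sum_\alpha\phi^\alpha_j\,E^\alpha(L),\qquad j=1,\dots,r.
\end{equation}
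Thus Noether's $r$ conservation laws are $\sum_iD_i\left(\Ad(\rho)^{-1}\ups_i(I)\right)=0$.
\end{theorem}

\begin{proof}
Take the variation $\gamma_j(\tau)\cdot\mathbf u$. Then $D_\tau L=0$ and $u^\alpha_\tau=\phi^\alpha_j$, so (\ref{IFV}) and (\ref{source}) give Noether's law $\sum_iD_iP_i=-\sum_\alpha\phi^\alpha_jE^\alpha(L)$, with current $(P_1,\dots,P_p)$.

To evaluate $P_i$ at a jet $z$, hold $\rho$, $I$ and the $C^\alpha_{i,J}$ at their values there, and consider the function on $G$
$$f_i(g)=\sum_{\alpha,J}C^\alpha_{i,J}\,(g\cdot I)^\alpha_J.$$
By (\ref{Omega}), its gradient at $e$ is $\ups_i(I)$. Since $z=\rho^{-1}\cdot I$, the definition (\ref{Itau}) and then the chain rule with (\ref{Adinv}) give
$$P_i=\ddt\sum_{\alpha,J}C^\alpha_{i,J}\big(\rho\,\gamma_j(\tau)\cdot z\big)^\alpha_J
=\ddt f_i\big(\rho\,\gamma_j(\tau)\,\rho^{-1}\big)
=\left(\Ad(\rho)^{-1}\ups_i(I)\right)_j.$$
\end{proof}

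The right-hand side of (\ref{offshell}) does not depend on the choice of (\ref{IFV}). Hence any two choices give currents that differ by a current with identically zero divergence. For $p=1$ the choice is unique, by the first paragraph of the proof of Theorem \ref{first}, and we obtain the first integrals $\Ad(\rho)^{-1}\ups(I)=\mathbf c$.

Combining the two theorems explains the motivating example.

\begin{corollary}\label{cor}
Let $\mathbf N_i(z)$ be the vector with entries $\sum_{\alpha,J}\Omega^\alpha(z)_{jJ}\,\pi^\alpha_{i,J}(z)$, that is, the $i$th components of the classical Noether currents obtained from (\ref{ordered}). Then
$$\mathbf N_i(z)=\Ad(\rho)^{-1}\,\mathbf N_i(I).$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the formula of Theorem \ref{first}. Its currents are the $\mathbf N_i(z)$, and $C^\alpha_{i,J}=\pi^\alpha_{i,J}(I)$ gives $\ups_i(I)=\mathbf N_i(I)$.
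\end{proof}

\noindent\textbf{Example \ref{ex} (cont.)} \emph{Take $L=L(\sigma,\kappa)$, and put $A=\partial L/\partial\sigma$ and $B=\partial L/\partial\kappa$. Integration by parts in $t$ and then in $x$ gives $P_2=(B/u_x)\,u_\tau$ and
\begin{align*}
P_1={}&\left(\frac{A_{xx}}{u_x}+\frac{A_xu_{xx}+Au_{xxx}-Bu_t}{u_x^2}-\frac{Au_{xx}^2}{u_x^3}\right)u_\tau\\
&-\left(\frac{A_x}{u_x}+\frac{2Au_{xx}}{u_x^2}\right)u_{\tau x}+\frac{A}{u_x}\,u_{\tau xx}.
\end{align*}
The quantities $A$, $A_x$, $A_{xx}$ and $B$ are invariant. Substituting the normalised jet therefore gives
$$\mathcal C_1=(A_{xx}+\sigma A-\kappa B,\ -A_x,\ A)^T,\qquad \mathcal C_2=(B,0,0)^T.$$
Multiplying by $\Omega(I)$, we find
$$\ups_1(I)=\begin{pmatrix}-2A_x\\ A_{xx}+\sigma A-\kappa B\\ -2A\end{pmatrix},\qquad
\ups_2(I)=\begin{pmatrix}0\\B\\0\end{pmatrix}.$$
For these Lagrangians, they agree with the vectors obtained from the syzygies in \cite[Section 3]{GM}.}

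\begin{remark}
\emph{In the syzygy calculation, the boundary terms from the first round of integration by parts do not contribute to the laws, a fact proved separately in \cite{Goncalves}. Here those terms never arise. Also, the Jacobian in the proof in \cite{GM} is written for one dependent variable at a time, and must be read as the full Jacobian when the action mixes them. The function $f_i$ treats all the dependent variables together.}
\end{remark}

\begin{remark}
\emph{Equivariance of $\rho$ was used only to know that the normalised quantities are invariant. The identities in Theorems \ref{first} and \ref{main} and Corollary \ref{cor} hold for any smooth map $z\mapsto\rho(z)\in G$. The vectors $\mathbf N_i(I)$ are invariant whenever $\rho(z)\cdot z$ is, even if the action is not free.}
\end{remark}

\section{Conclusion}
The Adjoint form of Noether's laws follows from two elementary facts. Ordered integration by parts is unique, so its boundary terms are invariant. A symmetry $\gamma$, viewed from the normalised jet, becomes $\rho\gamma\rho^{-1}$, so the currents acquire the factor $\Ad(\rho)^{-1}$. The syzygy method remains useful for computing the coefficients directly in terms of a chosen set of generating invariants, but the theorem does not depend on it.

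\end{document}
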